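\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\let\epsilon\varepsilon
\let\phi\varphi
\DeclareMathOperator{\AP}{AP}

\begin{document}

\title{The asymptotics of approximate Van der Waerden numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_\epsilon(k,r)$ be the least $N$ such that every $r$-coloring of $\{1,\ldots,N\}$ has a monochromatic set $\{x_0,\ldots,x_{k-1}\}$ with $|x_i-(a+id)|<\epsilon d$ for some $a$ and $d$. For fixed $r$ and large $k$, R\"odl and Sales determined this number up to a power of $\log(1/\epsilon)$. We prove that $W_\epsilon(k,r)=(1+o(1))k^r/(2\epsilon)^{r-1}$ whenever $\epsilon\le 1/2$ and $r^2\log(k/\epsilon)=o(k)$. For fixed $\epsilon$ we find the order of $\log W_\epsilon(k,r)$ for all $k$ and $r$. For fixed $r$ we show that the formula persists, as $\epsilon$ decreases, until $k/\epsilon$ reaches a Van der Waerden type number for exact progressions.
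\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $[N]=\{1,\ldots,N\}$, and let $\AP_k$ stand for an arithmetic progression with $k$ terms. The relation $N\rightarrow(\AP_k)_r$ means that however $[N]$ is split into $r$ color classes, one class contains an $\AP_k$. Van der Waerden \cite{vdW} proved the following.

\begin{theorem}
Given $k$ and $r$, the relation $N\rightarrow(\AP_k)_r$ holds for all large $N$.
\end{theorem}

Let $W(k,r)$ be the least such $N$. Its growth is unknown even for two colors. Gowers \cite{G01} bounded it by a tower of fixed height. Superexponential lower bounds in $k$ are very recent: see Fox and Hunter \cite{FH} for three colors and \cite{OAI} for two.

The numbers become far smaller if every term may move by a small fraction of the common difference. Density versions of this problem were studied by Dumitrescu \cite{D11} and, for fractal sets, by Fraser, Saito and Yu \cite{FSaY} and by Fraser, Shmerkin and Yavicoli \cite{FSY}. We consider the coloring version of R\"odl and Sales \cite{RS}.

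\begin{definition}
A set of integers $\{x_0,\ldots,x_{k-1}\}$ is an $\AP_k(\epsilon)$ with difference $d>0$ if there is a real number $a$ such that each $x_i$ lies in the open ball $B(a+id,\epsilon d)$. We write $W_\epsilon(k,r)$ for the least $N$ with $N\rightarrow(\AP_k(\epsilon))_r$.
\end{definition}

Throughout the paper $k\ge3$ and $0<\epsilon\le1/2$, which is the range in which the balls are disjoint. Logarithms are natural unless a base is shown. To our knowledge, the best previous bounds are the following.

\begin{theorem}[R\"odl and Sales \cite{RS}]\label{th:RS}
For every $r\ge1$ there are $\epsilon_0,c_r>0$ such that, for $\epsilon\le\epsilon_0$ and $k\ge 2^rr!\epsilon^{-1}\log^r(1/(5\epsilon))$,
\[
c_r\frac{k^r}{\epsilon^{r-1}\log(1/\epsilon)^{\binom{r+1}{2}-1}}\le W_\epsilon(k,r)\le\frac{2k^r}{\epsilon^{r-1}}.
\]
\end{theorem}

Our main result removes the logarithmic factor and identifies the leading constant. It also needs a much weaker assumption on $k$.

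\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that, for all $r\ge1$, $0<\epsilon\le1/2$ and $k\ge Cr\log(k/\epsilon)$,
\[
\exp\left(-\frac{Cr^2\log(k/\epsilon)}{k}\right)\frac{k^r}{(2\epsilon)^{r-1}}\le W_\epsilon(k,r)\le\frac{k^r}{(2\epsilon)^{r-1}}.
\]
In particular, if $r^2\log(k/\epsilon)=o(k)$, then
\begin{equation}\label{eq:asym}
W_\epsilon(k,r)=(1+o(1))\frac{k^r}{(2\epsilon)^{r-1}}.
\end{equation}
\end{theorem}

In the range of Theorem \ref{th:RS} the relative error is $O(\log^3k/k)$, uniformly in $r$ and $\epsilon$. The term $r^2/k$ in the exponent is necessary: by Proposition \ref{prop:second}, formula \eqref{eq:asym} fails for $r=\lceil\sqrt k\rceil$.

It is natural to ask what happens outside the range of Theorem \ref{th:main}. For fixed $\epsilon$, the next result gives the order of $\log W_\epsilon(k,r)$ with no relation assumed between $k$ and $r$.

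\begin{theorem}\label{th:colors}
There are absolute constants $c_1,c_2>0$ such that, for all $k\ge3$, $r\ge1$ and $0<\epsilon\le1/2$,
\[
c_1k\log\left(1+\frac{r\log k}{k}\right)\le\log W_\epsilon(k,r)\le c_2\log(1/\epsilon)\,k\log\left(1+\frac{r\log k}{k}\right).
\]
\end{theorem}

Thus, for fixed $\epsilon$, we have $W_\epsilon(k,r)=k^{o(r)}$ as soon as $r\log k/k\to\infty$. In this case the assumption on $k$ in Theorem \ref{th:main} is therefore optimal up to a constant factor.

Now fix $r$ and let $\epsilon$ decrease. Since $W_\epsilon(k,r)\le W(k,r)$, formula \eqref{eq:asym} must eventually fail. The point of failure is governed by the following numbers.

\begin{definition}
For $r\ge2$, let $P(k,r)$ be the least $N$ such that, in every coloring $[N]\to[r]$, some $\AP_k$ misses at least one of the $r$ colors.
\end{definition}

Note that $P(k,r)\le P(k,2)=W(k,2)$.

\begin{theorem}\label{th:small}
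Let $r\ge2$ and $0<\epsilon\le1/2$.
\begin{itemize}
\item[(a)] For every $\eta>0$ there is $C=C(r,\eta)$ such that, if $k\ge C\ell^2$ and $k/\epsilon\le P(\ell,r)$ for some positive integer $\ell$, then $W_\epsilon(k,r)\ge(1-\eta)k^r/(2\epsilon)^{r-1}$.
\item[(b)] If $k/\epsilon\ge P(k,r)$, then $W_\epsilon(k,r)\le\frac2k\cdot k^r/(2\epsilon)^{r-1}$.
\end{itemize}
\end{theorem}

For two colors, say, \eqref{eq:asym} holds if $k/\epsilon\le W(\ell,2)$ with $\ell=o(\sqrt k)$, and it fails if $k/\epsilon\ge W(k,2)$. This is true whatever the growth of $W(k,2)$ may be. We have not closed the gap between $\sqrt k$ and $k$ here. Nor have we determined the exact dependence on $\epsilon$ in Theorem \ref{th:colors}, or whether the logarithm in the error term of Theorem \ref{th:main} is needed for fixed $\epsilon$.

Sections \ref{pf:main}, \ref{pf:colors} and \ref{pf:small} contain the proofs of Theorems \ref{th:main}, \ref{th:colors} and \ref{th:small}. The upper bounds refine the blow-up arguments of \cite{D11,RS}. As in \cite{RS}, the lower bounds use intervals that miss a color, but we do not nest these intervals by induction. We build one family of disjoint subsets of $\RR$, each of which stops all differences in a range of ratio about $k/(2\epsilon)$, and we superimpose dilates of this family. The family is partly random in Section \ref{pf:main}. In Section \ref{pf:small} it comes from a coloring for exact progressions, distorted by a Weierstrass function.

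\section{Proof of Theorem \ref{th:main}}\label{pf:main}

\subsection{Upper bound}

For a positive integer $H$ put $d(H)=\lfloor(H-1)/(2\epsilon)\rfloor+1$. Since $2\epsilon\le1$, we have $H\le d(H)\le H/(2\epsilon)$.

\begin{proposition}\label{prop:trans}
If $a$ and $d\ge d(H)$ are integers, then every transversal of the integer intervals $[a+id,a+id+H-1]$, $0\le i<k$, is an $\AP_k(\epsilon)$.
\end{proposition}

\begin{proof}
Each point is within $(H-1)/2<\epsilon d$ of the midpoint of its interval.
\end{proof}

We now run the argument of \cite{RS} with this spacing. Let $r\ge2$ and $H=W_\epsilon(k,r-1)$, and color the intervals above, with $a=1$ and $d=d(H)$, by $r$ colors. An interval that misses a color contains a monochromatic $\AP_k(\epsilon)$. If there is no such interval, there is a monochromatic transversal. Hence $W_\epsilon(k,r)\le kd(H)\le kH/(2\epsilon)$. As $W_\epsilon(k,1)=k$, we obtain for all $k$ and $r$
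\begin{equation}\label{eq:upper}
W_\epsilon(k,r)\le\frac{k^r}{(2\epsilon)^{r-1}}.
\end{equation}

Using all translates of the $k$ intervals gives a gain when $r$ is large.

\begin{proposition}\label{prop:second}
If $k\ge4$ and $1\le r\le k$, then
\[
W_\epsilon(k,r)\le\exp\left(-\frac{r(r-24)}{8k}\right)\frac{k^r}{(2\epsilon)^{r-1}}.
\]
\end{proposition}

\begin{proof}
Let $M_0=1$, $M_1=k$ and $M_j=\frac{k}{2\epsilon}e^{(12-j)/(4k)}M_{j-1}$ for $j\ge2$. It suffices to show by induction that $W_\epsilon(k,r)\le M_r$. Let $2\le r\le k$, and put
\[
M=M_{r-1},\qquad \lambda=1+\frac r{3k},\qquad H=\lfloor M/\lambda\rfloor+1,\qquad d=d(H).
\]
Then $H>3M/4\ge2M_{r-2}$. Suppose that $[kd+H]$ has an $r$-coloring with no monochromatic $\AP_k(\epsilon)$. Call $(x,c)\in[kd]\times[r]$ a \emph{hole} if $[x,x+H-1]$ misses the color $c$. By Proposition \ref{prop:trans}, each color has a hole in each residue class modulo $d$. So there are at least $rd$ holes.

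Let $(x,c)$ and $(y,c')$ be holes with $0\le y-x\le H/2$. Their intervals share at least $M_{r-2}$ integers, and so many consecutive integers cannot miss two colors. Thus $c=c'$. The union of the two intervals then misses $c$, so $H+y-x\le M-1$. Consequently at most $M-H$ holes start in any real interval of length $H/2$. We can cover $[kd]$ by at most $3kd/H$ such intervals. Therefore $rH\le3k(M-H)$, that is, $H\le M/\lambda$, a contradiction. Since $M\ge k$ and $\lambda\ge e^{r/(4k)}$, we conclude that
\[
W_\epsilon(k,r)\le\frac{(k+1)H}{2\epsilon}\le\frac{kM}{2\epsilon\lambda}\left(1+\frac1k\right)\left(1+\frac2k\right)\le M_r.\qedhere
\]
\end{proof}

\subsection{Lower bound}

Fix $k$ and $\epsilon$. A set $U\subseteq\RR$ \textbf{blocks} a number $d>0$ if, for every $a\in\RR$, it contains one of the balls
\begin{equation}\label{eq:balls}
B(a+id,\epsilon d),\qquad 0\le i<k.
\end{equation}
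In that case $U$ meets every $\AP_k(\epsilon)$ with difference $d$. Since $\epsilon\le1/2$,
\begin{equation}\label{eq:2d}
\text{every interval of length $2d$ inside $[a,a+(k-1)d]$ contains one of the balls \eqref{eq:balls}.}
\end{equation}

For $\Lambda\ge1$, an \textbf{$(m,\Lambda)$-screen} is a family of pairwise disjoint sets $U_1,\ldots,U_m\subseteq\RR$ such that, for some $d_0>0$, each of them blocks every $d\in[d_0,\Lambda d_0]$. Following \cite{AIMV}, we call vectors $v_1,\ldots,v_r\in[m]^L$ \textbf{skirting} if for every $w\in[m]^L$ some $v_c$ differs from $w$ in every coordinate. The next lemma turns screens into colorings.

\begin{lemma}\label{lem:stack}
If there is an $(m,\Lambda)$-screen and there are $r$ skirting vectors in $[m]^L$, then $W_\epsilon(k,r)>(k-3)\Lambda^L$. In particular, if there is an $(r,\Lambda)$-screen, then $W_\epsilon(k,r)>(k-3)\Lambda^{r-1}$.
\end{lemma}

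\begin{proof}
After a dilation we may assume that $d_0=(k-1)/k$. For $c\in[r]$ let
\[
V_c=\bigcup_{j=1}^L\Lambda^{j-1}U_{v_c(j)}.
\]
This set blocks every $d\in[d_0,\Lambda^Ld_0]$. Given $x\in\ZZ$, let $w(j)$ be the unique index with $x\in\Lambda^{j-1}U_{w(j)}$, chosen arbitrarily if there is none. Some $v_c$ differs from $w$ in every coordinate, and then $x\notin V_c$. Give $x$ such a color $c$.

Consider a monochromatic $\AP_k(\epsilon)$ with color $c$ and difference $d$. From $k-1\le x_{k-1}-x_0<kd$ we get $d>d_0$. The progression avoids $V_c$, so in fact $d>\Lambda^Ld_0$. Hence $x_{k-1}-x_0>(k-2)d>(k-3)\Lambda^L$, which proves the first assertion. For the second, note that the $r$ constant vectors in $[r]^{r-1}$ are skirting.
\end{proof}

It remains to find a screen with $\Lambda$ close to $k/(2\epsilon)$.

\begin{lemma}\label{lem:screen}
Let $b\ge10$ and $m\ge1$ be integers with $k\ge1000\,bm\log(k/\epsilon)$. Then there is an $(m,\Lambda)$-screen with
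\[
\Lambda=\frac{b-2}{b+7}\cdot\frac k{2\epsilon}.
\]
\end{lemma}

\begin{proof}
Put $d_0=(b+7)/k$ and $D=(b-2)/(2\epsilon)=\Lambda d_0$. We construct disjoint open intervals, called cells, with labels in $[m]$, and let $U_c$ be the union of the cells with label $c$. Long random cells will block $d\in[1/4,D]$, and short cells between them will block $d\in[d_0,1/4]$.

\smallskip
\noindent\underline{Long cells.} Let $M=\lfloor kb/\epsilon\rfloor$. Independently for each residue class modulo $M$, mark all its members with probability $1/(8b)$, and give them a common uniformly random label from $[m]$. An integer $n$ is \emph{chosen} if it is marked and no other integer at distance less than $2b$ from $n$ is marked. For each chosen $n$, the interval $(n,n+b)$ is a long cell with the label of $n$. Any two long cells are at distance at least $b$. The event $E_{n,c}$ that $n$ is chosen and has label $c$ has probability
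\[
\frac1{8bm}\left(1-\frac1{8b}\right)^{4b-2}\ge\frac1{16bm}.
\]

Fix $a\in\RR$, $d\in[1/4,D]$ and $c\in[m]$. For $0\le i<k$ let $n_i=\lfloor a+id-\epsilon d-1/2\rfloor$. Since $2\epsilon d\le b-2$,
\begin{equation}\label{eq:fat}
B(a+id,\epsilon d+1/2)\subseteq(n_i,n_i+b).
\end{equation}
As $d\ge1/4$, the $n_i$ take at least $k/4$ distinct values. Cut $\ZZ$ into segments of $2b$ consecutive integers and keep every third segment, in such a way that at least $k/12$ of these values are kept.

The events $E_{n,c}$ with $n$ in one segment are mutually exclusive. So for a segment containing $u$ of the values, the probability that none of the corresponding events occurs is at most $e^{-u/(16bm)}$. The events of different kept segments depend on disjoint sets of integers. All these integers lie in an interval of length at most $kD+4b+1<M$, so their residues are distinct and the kept segments are independent. Hence the probability that no $E_{n_i,c}$ occurs is at most
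\[
e^{-k/(192bm)}\le(k/\epsilon)^{-5}.
\]

The number of triples $(a,d,c)$ with $a\in\frac14\ZZ\cap[0,M)$ and $d\in\frac1{4k}\ZZ\cap[1/4,D]$ is at most $16kMDm\le(k/\epsilon)^4$. We may therefore fix an outcome in which, for each of these triples, some $E_{n_i,c}$ occurs. By periodicity the same is true for all $a\in\frac14\ZZ$. Given arbitrary $a\in\RR$ and $d\in[1/4,D]$, round them down to $a'\in\frac14\ZZ$ and $d'\in\frac1{4k}\ZZ$. Then $B(a+id,\epsilon d)\subseteq B(a'+id',\epsilon d'+1/2)$ for $0\le i<k$. By \eqref{eq:fat}, the long cells of each label block $d$.

\smallskip
\noindent\underline{Short cells.} Call a unit interval $(n,n+1)$, $n\in\ZZ$, \emph{free} if it is not contained in a long cell. Let $s=\lceil\log_2k\rceil$. The first half of each free interval is a cell of type $0$. Cut the second half into $s$ equal parts, and for $1\le t\le s$ cut the $t$-th part into $2^{t-1}$ cells of type $t$, each of length $2^{-t}/s$. For each type separately, list all the cells of that type from left to right and label them cyclically by $1,\ldots,m$.

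Let $d\in[d_0,1/4]$. There is a type whose cells have length at least $2d$ and which occurs at least $1/(8sd)$ times in each free interval. Indeed, type $0$ works if $d\ge1/(4s)$. Otherwise take the $t\ge1$ with $2d\le2^{-t}/s<4d$, which satisfies $t\le s$ because $d\ge1/k$.

For any $a$, the interval $[a,a+(k-1)d]$ contains at least $kd-3$ consecutive unit intervals. The non-free intervals form runs of length $b$, separated by free runs of length at least $b$. Since $kd\ge b+7$, the number of free intervals in $[a,a+(k-1)d]$ is at least
\[
\frac{kd-3-b}2\ge\frac{2kd}{b+7}\ge\frac{kd}b.
\]
They contain at least $k/(8sb)\ge m$ consecutive cells of the selected type, and so a cell of every label. By \eqref{eq:2d}, each $U_c$ blocks $d$.
\end{proof}

To finish the proof of Theorem \ref{th:main}, take $C=13000$. Let $y=k/(1000r\log(k/\epsilon))\ge13$ and $b=\lfloor y\rfloor$. Both $(b-2)/(b+7)$ and $(k-3)/k$ are at least $e^{-13/y}$. Lemmas \ref{lem:screen} and \ref{lem:stack} with $m=r$ give
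\[
W_\epsilon(k,r)>(k-3)\left(\frac{b-2}{b+7}\cdot\frac k{2\epsilon}\right)^{r-1}\ge e^{-13r/y}\frac{k^r}{(2\epsilon)^{r-1}},
\]
which is the required lower bound. \qed

\section{Proof of Theorem \ref{th:colors}}\label{pf:colors}

In this section we write $\xi=r\log k/k$, and all implied constants are absolute.

\subsection{Lower bound}

When there are more colors than sets in a screen, we need non-constant skirting vectors.

\begin{proposition}\label{prop:skirt}
If $m$ is even, $t\ge1$ and $r\ge t2^tm$, then there are $r$ skirting vectors in $[m]^{tm/2}$.
\end{proposition}

\begin{proof}
Choose $u_1,\ldots,u_r\in[m]^t$ independently and uniformly. A given box $S_1\times\cdots\times S_t$ with all $|S_i|\ge m/2$ contains none of them with probability at most $(1-2^{-t})^r\le e^{-tm}$. There are at most $2^{tm}$ such boxes, so for some choice every one of them contains some $u_c$.

Form $v_c$ by repeating each coordinate of $u_c$ exactly $m/2$ times. Given $w\in[m]^{tm/2}$, let $S_i$ be the set of symbols absent from its $i$-th group of $m/2$ coordinates. If $u_c\in S_1\times\cdots\times S_t$, then $v_c$ differs from $w$ in every coordinate.
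\end{proof}

Since $W_\epsilon(k,r)\ge W_{1/2}(k,r)$, we may take $\epsilon=1/2$. For bounded $k$ the trivial bound $W_\epsilon(k,r)\ge r+1$ suffices, so let $k$ be large. Let $m$ be the largest even integer with $k\ge10^4m\log(2k)$. Then $m=\Theta(k/\log k)$ and $\xi=\Theta(r/m)$. Lemma \ref{lem:screen} with $b=10$ provides an $(m,\sqrt k)$-screen.

If $r\le m$, we keep $r$ of its sets, and Lemma \ref{lem:stack} gives
\[
\log W_\epsilon(k,r)\ge\frac r2\log k\ge\frac k2\log(1+\xi).
\]
If $m<r<4m$, then $\log W_\epsilon(k,r)\ge\log W_\epsilon(k,m)=\Omega(k)$, while $\xi=O(1)$. Finally, if $r\ge4m$, let $t=\lfloor\log_4(r/m)\rfloor$, so that $r\ge t2^tm$. Proposition \ref{prop:skirt} and Lemma \ref{lem:stack} give
\[
\log W_\epsilon(k,r)\ge\frac{tm}4\log k=\Omega(k\log(1+\xi)).
\]

\subsection{Upper bound}

The next lemma is a coloring counterpart of the dimension bound in \cite[Theorem 1.1(c)]{FSY}. The splitting of an interval into interleaved progressions is taken from \cite{D11,FSY}.

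\begin{lemma}\label{lem:half}
For $r\ge2$ we have $\log W_\epsilon(k,r)\le\log W_\epsilon(k,\lfloor r/2\rfloor)+O(k\log(1/\epsilon))$.
\end{lemma}

\begin{proof}
Let $K$ and $E=2^u$ be the powers of two with $k\le K<2k$ and $1/(2\epsilon)\le E<1/\epsilon$. Put $T=2K(u+2)$. Let $N_0$ be the least power of two with $N_0\ge KE\,W_\epsilon(k,\lfloor r/2\rfloor)$. It suffices to prove that $W_\epsilon(k,r)\le N:=2^TN_0$. Suppose that $[N]$ has an $r$-coloring with no monochromatic $\AP_k(\epsilon)$.

The dyadic intervals of generation $t$ are obtained by cutting $[N]$ into $2^t$ equal parts. Fix a color, and call an interval \emph{empty} if it misses this color. Let $Q$ be a non-empty dyadic interval of generation at most $T$. Its $KE$ dyadic subintervals of size $|Q|/(KE)$ form $E$ progressions, each with $K$ terms and difference $|Q|/K$. By Proposition \ref{prop:trans}, each progression has an empty member. These members have total size $|Q|/K$, so
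\[
\frac{|Q|}K\le\sum_J\min\left\{|J|,\frac{|Q|}K\right\},
\]
where $J$ runs over the maximal empty dyadic intervals in $Q$ with $|J|\ge|Q|/(KE)$.

Sum this inequality over all such $Q$. For a fixed $J$, the intervals $Q$ with $|Q|\le K|J|$ contribute at most $2|J|$ in total. At most $u$ other intervals $Q$ contribute, each giving $|J|$. The maximal empty dyadic intervals are disjoint, and therefore
\[
\sum_Q|Q|\le K(u+2)N=TN/2.
\]
The union of the non-empty intervals shrinks from one generation to the next. Hence each color meets at most half of the intervals of generation $T$. By averaging, one of these intervals has at most $r/2$ colors. Its size is $N_0\ge W_\epsilon(k,\lfloor r/2\rfloor)$, a contradiction.
\end{proof}

If $\xi\le1$, then \eqref{eq:upper} gives
\[
\log W_\epsilon(k,r)\le r\log(k/\epsilon)=O(\xi k\log(1/\epsilon)),
\]
and $\xi\le2\log(1+\xi)$. If $\xi>1$, then $\lceil\log_2\xi\rceil=O(\log(1+\xi))$ applications of Lemma \ref{lem:half} reduce the number of colors to at most $k/\log k$, where the last display applies. This proves Theorem \ref{th:colors}. \qed

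\section{Proof of Theorem \ref{th:small}}\label{pf:small}

\subsection{Upper bound}

Part (b) follows at once from the next bound.

\begin{proposition}
For $r\ge2$ we have $W_\epsilon(k,r)\le P(k,r)\left(k/(2\epsilon)\right)^{r-2}$.
\end{proposition}

\begin{proof}
For $r=2$ this says that $W_\epsilon(k,2)\le W(k,2)$. For $r\ge3$ let $H=W_\epsilon(k,r-2)$ and $d=d(H)$, so that $d\le(k/(2\epsilon))^{r-2}$ by \eqref{eq:upper}. Given an $r$-coloring of $[P(k,r)d]$, consider the intervals $I_n=(n-1)d+[H]$ for $n\in[P(k,r)]$. If one of them misses two colors, we are done. Otherwise assign to $n$ the color missed by $I_n$, or any color if none is missed. There is an $\AP_k$ of indices on which some color $c$ is never assigned. The corresponding intervals all contain the color $c$, and Proposition \ref{prop:trans} applies.
\end{proof}

\subsection{Lower bound}

We would like to label intervals of length about one according to an extremal coloring for $P(\ell,r)$. The difficulty is that the centers $a+id$ might all lie near endpoints of these intervals. We prevent this by a change of variable that is slightly non-linear at every scale. Let
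\[
g(x)=\sum_{t=0}^T10^t\cos(2\pi x/10^t),\qquad T=\lfloor\log_{10}(k/\epsilon)\rfloor.
\]
The following estimates are of a standard kind for Weierstrass functions.

\begin{lemma}\label{lem:weier}
Let $I\subseteq\RR$ be a closed interval of length $w>0$.
\begin{itemize}
\item[(i)] There is $\sigma$ with $|\sigma|\le2\pi(T+1)$ such that, for all $x,y\in I$,
\[
|g(x)-g(y)-\sigma(x-y)|\le30\sqrt{w|x-y|}.
\]
\item[(ii)] If $2\le w\le k/\epsilon$, then there are $z-h,z,z+h\in I$ with
\[
|g(z-h)-2g(z)+g(z+h)|\ge w/10.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $u=|x-y|\le w$. Between $x$ and $y$, the $t$-th term changes by at most $\min\{2\cdot10^t,2\pi u\}\le\sqrt{4\pi10^tu}$. So the terms with $10^t\le w$ change by at most $6\sqrt{wu}$ in total. The sum $g_1$ of the other terms satisfies $|g_1''|\le44/w$. Let $\sigma$ be the value of $g_1'$ at the midpoint of $I$. Then $|g_1'-\sigma|\le22$ on $I$, and (i) follows.

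(ii) Choose $t\in\{0,\ldots,T\}$ with $2\cdot10^t\le w<20\cdot10^t$. Let $h=10^t/2$, and let $z$ be a multiple of $10^t$ within $h$ of the midpoint of $I$. The terms of index less than $t$ have period $h$ and contribute nothing to the second difference. The $t$-th term contributes $-4\cdot10^t$. The later terms contribute at most $4\pi^2h^2\sum_{j>t}10^{-j}<2\cdot10^t$ in absolute value.
\end{proof}

We also use Dirichlet's theorem: for every real $\alpha$ and positive integer $Q$, there are integers $n$ and $1\le q\le Q$ with $|q\alpha-n|\le1/Q$.

\begin{lemma}\label{lem:transfer}
Let $r\ge2$ and $b\ge10r$ be integers. If $k/\ell^2$ is sufficiently large in terms of $b$, and $k/\epsilon\le P(\ell,r)$, then there is an $(r,\Lambda)$-screen with
\[
\Lambda=\frac{b-2r}{b+2r}\cdot\frac k{2\epsilon}.
\]
\end{lemma}

\begin{proof}
All implied constants below are absolute. Take a coloring of $[P(\ell,r)-1]$ by $\ZZ/r\ZZ$ in which every $\AP_\ell$ receives all colors, and extend it periodically to $\chi:\ZZ\to\ZZ/r\ZZ$. A set of diameter at most $k/(2\epsilon)\le P(\ell,r)-1$ meets at most two periods. Hence
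\begin{equation}\label{eq:poly}
\text{$\chi$ takes all $r$ values on every $\AP_{2\ell}$ of diameter at most $k/(2\epsilon)$.}
\end{equation}
For $n\in\ZZ$ define the cells
\[
J_{n,j}=\left(n+\frac jb,\,n+\frac{j+1}b\right)\quad(0\le j\le r-2),\qquad J_{n,r-1}=\left(n+\frac{r-1}b,\,n+1\right),
\]
and give $J_{n,j}$ the label $\chi(n)+j$. Let
\[
\phi(x)=x+Ag(x),\qquad A=1000\,b\epsilon/k.
\]
Since $k/\epsilon$ is large, $2\pi(T+1)A\le1/(4b)$. Thus $|\phi'-1|\le1/(4b)$, and $|A\sigma|\le1/(4b)$ for every $\sigma$ given by Lemma \ref{lem:weier}. Let $U_c$ be the preimage under $\phi$ of the union of the cells with label $c$. These sets are disjoint. We fix $a\in\RR$ and $d$ with
\[
\frac{1+2r/b}k\le d\le\frac{1-2r/b}{2\epsilon},
\]
and show that every $U_c$ contains one of the balls \eqref{eq:balls}.

\smallskip
\noindent\underline{Case 1:} $d\le1/(4b)$.

The interval $\phi([a,a+(k-1)d])$ has length at least
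\[
\left(1-\frac1{4b}\right)\left(1-\frac1k\right)\left(1+\frac{2r}b\right)\ge1+\frac rb,
\]
so it contains $[n,n+r/b]$ for some integer $n$. For each label, $[n,n+r/b]$ contains an interval of length $1/b$ lying in a cell with that label. The preimage of this interval has length at least $1/(2b)\ge2d$, and \eqref{eq:2d} applies.

\smallskip
\noindent\underline{Case 2:} $d>1/(4b)$.

Put $\rho=(1+1/b)\epsilon d$, so that $2\rho\le1-r/b$. The \emph{core} of a cell is the set of its points at distance at least $\rho$ from both endpoints. Let $S$ be the union of all cores of length at least $1/(2b)$. Then $S+1=S$, and $S$ contains the core of every $J_{n,r-1}$. If $\rho\le1/(4b)$, then $S$ contains all cores and the components of $\RR\setminus S$ have length $2\rho$. Otherwise they have length less than $1<4b\rho$. In both cases
\begin{equation}\label{eq:gaps}
\text{every component of $\RR\setminus S$ has length at most $5b\epsilon d$.}
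\end{equation}

We first show that $\phi(a+id)\in S$ for some integer $i\in[k/4,3k/4]$. Apply both parts of Lemma \ref{lem:weier} to $I=[a+kd/4,a+3kd/4]$, whose length $w=kd/2$ lies in $[2,k/\epsilon]$. We obtain $\sigma$, $z$ and $h$, and we put $G(x)=g(x)-\sigma x$. Choose integers $n$ and $1\le q\le4b$ with $|(1+A\sigma)qd-n|\le1/(4b)$. By part (i),
\begin{equation}\label{eq:G}
|G(x)-G(y)|=O\big(w\sqrt{b/k}\big)\qquad\text{for $x,y\in I$ with $|x-y|\le2qd$.}
\end{equation}
Let $y_0<y_1<\cdots$ be the points of $a+qd\ZZ$ in $I$, and put
\[
\theta_j=\phi(y_j)-jn=\big((1+A\sigma)y_j-jn\big)+AG(y_j).
\]
The first summand is an affine function of $j$ with slope at most $1/(4b)$ in absolute value. Since $Aw=500b\epsilon d\le250b$, estimate \eqref{eq:G} gives $|\theta_{j+1}-\theta_j|\le1/(2b)$.

Choose $y_j$ and $y_{j'}$, with $j\equiv j'\pmod2$, within $2qd$ of $z-h$ and $z+h$ respectively. Their midpoint $y_{(j+j')/2}$ is within $2qd$ of $z$. Affine functions have zero second difference, so part (ii) and \eqref{eq:G} give
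\[
|\theta_j-2\theta_{(j+j')/2}+\theta_{j'}|\ge Aw/20=25b\epsilon d.
\]
By \eqref{eq:gaps}, the sequence $\theta_0,\theta_1,\ldots$ does not stay in one component of $\RR\setminus S$. Its steps are too short to jump over a core in $S$, so one of its terms lies in $S$. As $S+1=S$, we have found $x=a+id$ with $k/4\le i\le3k/4$ and $\phi(x)\in S$.

Let $J_{n_0,j_0}$ be the cell containing $\phi(x)$, and let $K$ be its core. Starting from $x$, we now find $2\ell$ balls that are mapped into equally spaced translates of this cell. Put $Q=8b\ell$ and $R=2\ell Q$, so that $R<k/4$. Lemma \ref{lem:weier}(i), applied to $[x-Rd,x+Rd]$, gives $\sigma'$ such that for all $y$ in this interval
\begin{equation}\label{eq:lin}
|\phi(y)-\phi(x)-(1+A\sigma')(y-x)|\le60ARd=O\left(\frac{b^2\ell^2}k\right)\epsilon d\le\frac{\epsilon d}{2b}.
\end{equation}
Choose integers $n'$ and $1\le q'\le Q$ such that $\beta=(1+A\sigma')q'd-n'$ satisfies $|\beta|\le1/Q$. Since $(1+A\sigma')q'd>1/(8b)\ge1/Q$, we have $n'\ge1$. The core $K$ has length at least $1/(2b)$, and $2\ell|\beta|\le1/(4b)$. So there is a sign $\tau\in\{-1,1\}$ such that $\phi(x)+\tau j\beta\in K$ for all $0\le j<2\ell$.

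For each such $j$, the point $x+\tau jq'd$ is the center of one of the balls \eqref{eq:balls}, because $jq'\le R<k/4$. By \eqref{eq:lin}, its image is within $\epsilon d/(2b)$ of $K+\tau jn'$. Since
\[
\left(1+\frac1{4b}\right)\epsilon d+\frac{\epsilon d}{2b}<\rho,
\]
the image of the whole ball lies in the cell $J_{n_0+\tau jn',j_0}$. The integers $n_0+\tau jn'$ form an $\AP_{2\ell}$ of diameter at most
\[
2\ell(2Qd+1/Q)=2Rd+\frac1{4b}\le kd\le\frac k{2\epsilon}.
\]
By \eqref{eq:poly}, the labels $\chi(n_0+\tau jn')+j_0$ take all $r$ values. Hence every $U_c$ contains one of the balls.
\end{proof}

Lemmas \ref{lem:transfer} and \ref{lem:stack} give
\[
W_\epsilon(k,r)>\left(1-\frac3k\right)\left(\frac{b-2r}{b+2r}\right)^{r-1}\frac{k^r}{(2\epsilon)^{r-1}}.
\]
Part (a) of Theorem \ref{th:small} follows by choosing first $b$ and then $C$ large in terms of $r$ and $\eta$. \qed

\end{document}
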